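\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Huang--Liang criterion]
{A short proof of the Huang--Liang criterion for equation
$\dot{x}=\sum_{i=0}^m a_i(t)x^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the solutions with $x(0)=x(1)$ of the generalized Abel
equation $\dot x=S(x,t)=\sum_{i=0}^m a_i(t)x^i$. Huang and Liang proved that
at most $m$ of them are isolated, counted with multiplicities, if $S$ weakly
alternates in sign on $m$ lines $x=\lambda_1,\dots,\lambda_m$. We give a short
proof of their theorem, with no perturbation or stability argument. If $k$ of
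the lines are not invariant, the displacement function is a product of three
factors: a polynomial that contributes $m-k$ zeros, an integral that
contributes at most $k$, and a positive function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

Let $m\geq1$ and let $a_0,\dots,a_m$ be continuous real functions on $[0,1]$.
We study the generalized Abel equation
\begin{equation}\label{abel}
\dot x=S(x,t)=\sum_{i=0}^m a_i(t)x^i,\qquad x\in\mathbb R.
\end{equation}
Write $x(t,\xi)$ for the solution with initial value $\xi$ at $t=0$, and
$P(\xi)=x(1,\xi)$ for the return map. The solution is \emph{periodic} if $\xi$
is a zero of the displacement function $P(\xi)-\xi$. It is \emph{isolated} if
this zero is isolated, and its \emph{multiplicity} is the order of the zero.

Much of the interest in counting such solutions comes from Hilbert's 16th
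problem; see Gasull \cite{G} for a survey. For $m\leq2$ there are at most $m$
isolated ones (Lins Neto \cite{LN}, Lloyd \cite{L}), whereas for $m=3$ there
can be arbitrarily many \cite{LN}. A bound therefore needs a hypothesis on the
coefficients.

The older results fix the sign of one coefficient. For $m=3$, the bound is
three if $a_3$ has a definite sign (Pliss \cite{P}) or if $a_2$ does (Gasull
and Llibre \cite{GL}). \'Alvarez, Gasull and Giacomini \cite{AGG} fixed instead
the sign of a linear combination of the coefficients of $a_3(t)x^3+a_2(t)x^2$,
and Huang and Zhao \cite{HZ} treated equations with three monomials in a
similar spirit. Huang and Liang \cite{HL} then found a condition that allows
all the monomials to be present:

\smallskip
\noindent\textbf{(H)} \emph{For some $\lambda_1<\dots<\lambda_m$, the $m$
functions $(-1)^iS(\lambda_i,t)$ are all nonnegative on $[0,1]$, or all
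nonpositive on $[0,1]$.}

\begin{thm}[Huang and Liang {\cite[Theorem 1.1]{HL}}]\label{main}
Under hypothesis \textup{\textbf{(H)}}, the multiplicities of the isolated
periodic solutions of \eqref{abel} add up to at most $m$. For every $m$ the
bound is attained.
\end{thm}

Our purpose is to give a simpler proof of this theorem. It is stated in
\cite{HL} for smooth coefficients, but we need only continuity.

The delicate point is that the inequalities in \textbf{(H)} are not strict. A
line $x=\lambda_i$ may then be a periodic solution, possibly a multiple one.
The proof in \cite{HL} has four stages. A stability criterion leaves at most
one periodic solution in each strip cut out by the lines. A two-parameter
perturbation shows that an invariant line has multiplicity at most two. A
comparison argument excludes one of the two unbounded strips. Finally, a second
two-parameter perturbation splits the double solutions and destroys the
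invariant lines.

We work with the given equation throughout, and use the identity
\[
P(\xi)-\xi=f(\xi)\cdot D(\xi)\cdot(\text{a positive function}),
\qquad f(x)=\prod_{i=1}^m(x-\lambda_i),
\]
where $D(\xi)$ is the integral of $S/f$ along $x(t,\xi)$. The identity remains
valid on the invariant lines, so it accounts for all multiplicities at once.
Each invariant line removes one pole of $S/f$, and with it one possible zero of
$D$. If $k$ poles remain, the count is $(m-k)+k=m$.

\begin{rem}
The interpolation formula \eqref{lagrange} and the sign of the $x$-derivative
of $S/f$ are taken from \cite{HL}, where the separable equation
$\dot x=a_m(t)f(x)$ is also used for comparison. Subtracting integral
identities for two ordered solutions is a classical device (see \cite{P}). So
is measuring the displacement by means of a separable equation, as in the
Melnikov analysis of \cite{LN,HTV}. Regions that meet at $x=\infty$ are treated
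as a single region by Bravo, Calder\'on and Fern\'andez \cite{BCF}. What we add
is the factorization across the invariant lines and the resulting count. The
proof uses none of the results just cited, only Lagrange interpolation and the
basic theory of initial value problems.
\end{rem}

Two further criteria of \cite{HL} (Corollary 1.3 and Theorem 1.5 there) follow
at once from Theorem \ref{main}. The first is for trigonometrical coefficients,
and the second replaces the lines by curves.

\begin{cor}\label{trig}
Let $S(x,t)=A(x)+B(x)\cos 2\pi t+C(x)\sin 2\pi t$, where $A,B,C$ are real
polynomials of degree at most $m$. Suppose that $A^2-B^2-C^2$ vanishes at
points $\kappa_1<\dots<\kappa_m$ for which the numbers $(-1)^iA(\kappa_i)$ are
all nonnegative or all nonpositive. Then the bound of Theorem \ref{main} holds.
\end{cor}

\begin{cor}\label{curves}
Let $\alpha,\beta\in C^1([0,1])$ satisfy $\alpha>0$, $\alpha(0)=\alpha(1)$ and
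$\beta(0)=\beta(1)$. Let $\lambda_1<\dots<\lambda_m$ and
$g_i=\lambda_i\alpha+\beta$. Suppose that the functions
$(-1)^i\big(S(g_i(t),t)-\dot g_i(t)\big)$ are all nonnegative or all
nonpositive. Then the bound of Theorem \ref{main} holds.
\end{cor}

Section 2 contains two lemmas and the count of the zeros of $D$. Theorem
\ref{main} is proved in Section 3, and the corollaries in Section 4.

\section{Preliminaries}

Recall that distinct solutions of \eqref{abel} never meet, that $x(t,\xi)$ is
$C^\infty$ in $\xi$, and that $\partial_\xi x(t,\xi)>0$.

The first lemma keeps periodic solutions away from the non-invariant lines.
This fact is used without proof in \cite{HL}.

\begin{lem}\label{avoid}
If $S(\lambda,\cdot)$ does not change sign and is not identically zero, then no
periodic solution of \eqref{abel} takes the value $\lambda$.
\end{lem}

\begin{proof}
Let $x(t)$ be periodic. Since $S$ is a polynomial in $x$, we can write
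$\dot x=q(t)(x-\lambda)+S(\lambda,t)$ with $q$ continuous. Put
$\mu(t)=\exp(-\int_0^tq)$ and $u=\mu\cdot(x-\lambda)$. Then
$\dot u=\mu(t)S(\lambda,t)$, so $u$ is monotone and $u(0)\neq u(1)$.
Periodicity gives $u(1)=\mu(1)u(0)$. Hence $u(0)$ and $u(1)$ are nonzero and of
the same sign, and the monotone function $u$ has no zero.
\end{proof}

The second lemma is a form of separation of variables that does not divide by
$f$.

\begin{lem}\label{separate}
For every real polynomial $f$ there is a positive $C^\infty$ function $U$ on an
open subset of $\mathbb R^2$ with the following property. If $r$ is continuous
and $x(t)$ solves $\dot x=r(t)f(x)$, $x(0)=\xi$, on $[0,1]$, then
\[
x(1)-\xi=f(\xi)\cdot d\cdot U(d,\xi),\qquad\text{where } d=\int_0^1r(t)\,dt .
\]
\end{lem}

\begin{proof}
Let $\psi(s,\xi)$ be the local flow of $dy/ds=f(y)$, and let
$\tau(t)=\int_0^tr$. As long as $\psi(\tau(t),\xi)$ is defined, it solves the
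same initial value problem as $x(t)$, and so equals $x(t)$. It can cease to
exist only by becoming unbounded, and $x(t)$ is bounded. Therefore it is
defined on all of $[0,1]$, and $x(1)=\psi(d,\xi)$.

As functions of $s$, both $\partial_\xi\psi$ and $f(\psi)$ solve the linear
equation $dz/ds=f'(\psi)z$, with initial values $1$ and $f(\xi)$ respectively.
Thus $\partial_\xi\psi>0$ and $f(\psi)=f(\xi)\,\partial_\xi\psi$. It follows
that
\[
x(1)-\xi=\int_0^d f\big(\psi(s,\xi)\big)\,ds
=f(\xi)\cdot d\cdot\int_0^1(\partial_\xi\psi)(\sigma d,\xi)\,d\sigma .
\]
The last integral defines $U(d,\xi)$ on the domain of $\psi$.
\end{proof}

Now assume \textbf{(H)}, and set
\[
f(x)=\prod_{i=1}^m(x-\lambda_i),\qquad
c_i(t)=\frac{S(\lambda_i,t)}{f'(\lambda_i)} .
\]
The sign of $f'(\lambda_i)$ is $(-1)^{m-i}$, so \textbf{(H)} says that
\emph{the $c_i$ are all nonnegative or all nonpositive}. Let
\[
J=\{i: c_i\not\equiv0\},\qquad \Lambda=\{\lambda_i:i\in J\},\qquad k=\#J .
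\]
The polynomial $S-a_mf$ has degree less than $m$ in $x$. Interpolating it at
$\lambda_1,\dots,\lambda_m$ by Lagrange's formula, we get for $x\notin\Lambda$
\begin{equation}\label{lagrange}
S(x,t)=f(x)R(x,t),\qquad
R(x,t)=a_m(t)+\sum_{i\in J}\frac{c_i(t)}{x-\lambda_i}.
\end{equation}
Note that this includes the points $x=\lambda_j$ with $j\notin J$. Let $\Omega$
be the open set of those $\xi$ for which $x(t,\xi)$ exists on $[0,1]$ and takes
no value in $\Lambda$. On $\Omega$ we define the $C^\infty$ function
\[
D(\xi)=\int_0^1R\big(x(t,\xi),t\big)\,dt .
\]

\begin{prop}\label{zeros}
If $k\geq1$, then $D$ has at most $k$ zeros in $\Omega$, and they are simple.
\end{prop}

\begin{proof}
The zeros are simple because
\[
D'(\xi)=-\sum_{i\in J}\int_0^1
\frac{c_i(t)\,\partial_\xi x(t,\xi)}{(x(t,\xi)-\lambda_i)^2}\,dt\neq0 .
\]
The $k$ points of $\Lambda$ cut the circle $\mathbb R\cup\{\infty\}$ into $k$
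open arcs, so it suffices to show that $D(\xi)\neq D(\eta)$ when two points
$\xi<\eta$ of $\Omega$ lie on the same arc. In that case the interval
$(\xi,\eta)$ contains either no point of $\Lambda$ or all of them. Hence the
products $(\xi-\lambda_i)(\eta-\lambda_i)$, $i\in J$, have a common sign. The
solutions $x(t)=x(t,\xi)$ and $y(t)=x(t,\eta)$ avoid $\Lambda$, so all the
denominators in
\[
D(\xi)-D(\eta)=\sum_{i\in J}\int_0^1
\frac{c_i(t)\,\big(y(t)-x(t)\big)}{(x(t)-\lambda_i)(y(t)-\lambda_i)}\,dt
\]
have that sign for every $t$. Since $y(t)>x(t)$, the $k$ integrals are nonzero
and of the same sign.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{avoid}, every periodic solution starts in $\Omega$. For
$\xi\in\Omega$, formula \eqref{lagrange} shows that $x(t,\xi)$ solves
$\dot x=r(t)f(x)$ with $r(t)=R(x(t,\xi),t)$. Lemma \ref{separate} gives
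\begin{equation}\label{factor}
P(\xi)-\xi=f(\xi)\cdot D(\xi)\cdot U\big(D(\xi),\xi\big),\qquad \xi\in\Omega .
\end{equation}
The last factor is smooth and positive. Thus the order of $P(\xi)-\xi$ at any
point of $\Omega$ is the sum of the orders of $f$ and $D$ there.

The zeros of $f$ in $\Omega$ are the $m-k$ simple zeros $\lambda_j$,
$j\notin J$. If $k\geq1$, Proposition \ref{zeros} shows that the orders add up
to at most $(m-k)+k=m$.

If $k=0$, then $D$ is the constant $\int_0^1a_m$. When this constant is zero,
$P$ is the identity on $\Omega$ and no periodic solution is isolated. When it
is not zero, there are exactly $m$ periodic solutions, all simple. The equation
$\dot x=f(x)$ satisfies \textbf{(H)} and is of this last kind, so the bound is
attained.
\end{proof}

The proof also identifies the multiple solutions. For $k\geq1$, a periodic
solution is multiple exactly when it is a line $x=\lambda_j$ with $j\notin J$
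and $D(\lambda_j)=0$, and it is then double. As an example, take
\[
\dot x=a(t)(x^3-x)+x^2,\qquad \int_0^1a(t)\,dt=0 .
\]
Hypothesis \textbf{(H)} holds with $(\lambda_1,\lambda_2,\lambda_3)=(-1,0,1)$.
Here $\Lambda=\{-1,1\}$ and $R=a(t)+x/(x^2-1)$, so $D(0)=0$ and the solution
$x\equiv0$ is double. Since $D$ has no second zero on the arc $(-1,1)$, there
is at most one other periodic solution. If it exists, it is simple and lies in
$|x|>1$.

\section{Trigonometrical equations and geometric hypotheses}

For completeness we recall from \cite{HL} how the corollaries reduce to Theorem
\ref{main}.

\begin{proof}[Proof of Corollary \ref{trig}]
By the Cauchy--Schwarz inequality,
\[
|S(\kappa_i,t)-A(\kappa_i)|\leq\sqrt{B(\kappa_i)^2+C(\kappa_i)^2}
=|A(\kappa_i)| .
\]
So $S(\kappa_i,t)$ lies between $0$ and $2A(\kappa_i)$, and \textbf{(H)} holds
with $\lambda_i=\kappa_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
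The substitution $x=\alpha(t)y+\beta(t)$ turns \eqref{abel} into
\[
\dot y=\widetilde S(y,t)
=\frac{S\big(\alpha(t)y+\beta(t),t\big)-\dot\alpha(t)y-\dot\beta(t)}{\alpha(t)} .
\]
This equation is again of the form \eqref{abel}. It satisfies \textbf{(H)},
because $\alpha(t)\widetilde S(\lambda_i,t)=S(g_i(t),t)-\dot g_i(t)$. The two
return maps are conjugate by $y\mapsto\alpha(0)y+\beta(0)$, so their isolated
fixed points correspond, with the same multiplicities.
\end{proof}

\end{document}
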